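\documentclass[10pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\mZ}{\mathbf{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A Short Proof of Support Recovery for Atomic Line Spectral Estimation:\\
One Atom at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
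\maketitle

\begin{abstract}
\noindent
Li and Tang proved that atomic norm regularized least squares, applied to $2n+1$ noisy
samples of $k$ well-separated sinusoids, returns exactly $k$ frequencies, with errors within
a logarithmic factor of the Cram\'er-Rao bound. This work gives a short and self-contained
proof of their theorem with its original constants. We minimize the $k$-atom objective over
a small box around the true parameters and examine the minimizer one atom at a time. A
single bound on the interference between atoms shows both that the minimizer is interior
and that its residual certifies global optimality. No fixed point theorem, Hessian matrix,
noiseless certificate or numerical table is needed. The proof also removes the dependence
on the dynamic range of the coefficients.

\bigskip
\noindent{\em Keywords:} atomic norm, dual certificate, line spectral estimation,
super-resolution, support recovery
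\end{abstract}

\section{Introduction}\label{sec:intro}

In line spectral estimation one observes a few complex sinusoids in noise,
\begin{align}\label{eqn:model}
y(t)=\sum_{\ell=1}^k c_\ell^\star e^{i2\pi f_\ell^\star t}+w(t),\qquad t=-n,\ldots,n,
\end{align}
and seeks the frequencies $f^\star_\ell$ and the nonzero coefficients $c^\star_\ell$. Atomic
norm regularization turns this task into a convex program that does not take $k$ as an input.
Its solution could therefore split one true frequency into several, or contain spurious ones.
Li and Tang~\cite{LiTang} showed that neither happens when the frequencies are separated and
the noise is small. We first describe their result informally, and state it precisely in
Theorem~\ref{thm:main}.

\begin{theorem}[Informal]
Let the noise be white and Gaussian with variance $\sigma^2$. If the frequencies are well
separated, the signal is strong enough, and the regularization parameter is a suitable multiple
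of $\sigma\sqrt{\log n/n}$, then with probability at least $1-n^{-2}$ the atomic norm estimate
has exactly $k$ atoms, and
\[
\max_\ell|c_\ell^\star||\hat f_\ell-f_\ell^\star|=O\Big(\frac{\sigma\sqrt{\log n}}{n^{3/2}}\Big),
\qquad
\max_\ell|\hat c_\ell-c_\ell^\star|=O\Big(\sigma\sqrt{\frac{\log n}{n}}\Big).
\]
\end{theorem}

The frequency error exceeds the order given by the Cram\'er-Rao bound~\cite{StoicaNehorai}
only by a factor $\sqrt{\log n}$. The original proof is long because it follows the solution
from the noiseless unregularized problem to the noiseless regularized one, and from there to
the noisy one, controlling a Hessian and a dual polynomial at each stage. We work directly
with the noisy problem. Table~\ref{tab:compare} compares the two arguments.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
 & \textbf{Li and Tang~\cite{LiTang}} & \textbf{This work}\\
\midrule
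Candidate solution & two contraction mappings & one minimum over a compact box\\
Dual polynomials & three, using the implicit function theorem & one\\
Local analysis & $3k\times3k$ Hessians and their inverses & one atom, with the others frozen\\
Kernel estimates & three numerical tables & one lemma, checked by hand\\
Dynamic range & restricted & arbitrary\\
\bottomrule
\end{tabular}
\caption{Ingredients of the two proofs.}\label{tab:compare}
\end{table}

\section{Signal Model and the Atomic Norm Estimator}\label{sec:model}

We keep the setting of~\cite{LiTang}. Let $n=2M$ be even, let $\TT=\mathbb R/\mathbb Z$ carry the
wrap-around distance, and put $\ba(f)=(e^{i2\pi ft})_{t=-n}^n$. In vector form,
\eqref{eqn:model} reads $\by=\sum_\ell c_\ell^\star\ba(f_\ell^\star)+\bw$. The atomic norm and
its dual are
\[
\|\bx\|_\A=\inf\Big\{\sum_\ell|c_\ell|:\ \bx=\sum_\ell c_\ell\ba(f_\ell)\Big\},
\qquad
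\|\bx\|_\A^*=\sup_{f\in\TT}|\ba(f)^H\bx|.
\]
The estimator solves
\begin{align}\label{eqn:primal}
\operatorname*{minimize}_{\bx}\ \tfrac12\|\by-\bx\|_\mZ^2+\lambda\|\bx\|_\A ,
\end{align}
where $\|\bx\|_\mZ^2=\bx^H\mZ\bx$ and $\mZ=\diag(z_{-n},\ldots,z_n)$. The weight sequence $z$,
written $g_M/M$ in~\cite{LiTang}, is the convolution of the probability vector
$r\mapsto\frac1M(1-|r|/M)_+$ with itself. In particular,
\begin{align}\label{eqn:weights}
0\le z_t\le\frac1M,\qquad\sum_tz_t=1,\qquad
\sum_tz_te^{i2\pi ft}=\Big[\frac{\sin(\pi Mf)}{M\sin(\pi f)}\Big]^4,
\end{align}
the last expression being the square of the normalized Fej\'er kernel.

Let $\Delta$ be the smallest distance between two true frequencies, and let $c^\star_{\min}$ and
$c^\star_{\max}$ be the extreme values of $|c_\ell^\star|$. Set
\[
B^\star=c^\star_{\max}/c^\star_{\min},\qquad \gamma_0=\sigma\sqrt{\log n/n},\qquad
\gamma=\gamma_0/c^\star_{\min}.
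\]

\begin{theorem}[Theorem 2.1 of~\cite{LiTang}]\label{thm:main}
Let the $w(t)$ be i.i.d.\ centered complex Gaussian variables with $\mathbb E|w(t)|^2=\sigma^2$,
and let $\lambda=0.646X^\star\gamma_0$ with $X^\star>0$. Assume
\[
n\ge130,\qquad\Delta\ge2.5009/n,\qquad X^\star B^\star\gamma\le10^{-3},\qquad
B^\star/X^\star\le10^{-4}.
\]
With probability at least $1-n^{-2}$, the solution of~\eqref{eqn:primal} is a combination
$\sum_{\ell=1}^k\hat c_\ell\ba(\hat f_\ell)$ of exactly $k$ atoms, which can be numbered so that
\[
\max_\ell|c^\star_\ell||\hat f_\ell-f_\ell^\star|\le0.4(X^\star+35.2)\gamma_0/n,
\qquad
\max_\ell|\hat c_\ell-c^\star_\ell|\le(X^\star+35.2)\gamma_0 .
\]
\end{theorem}

We derive it from the following stronger, deterministic statement.

\begin{theorem}\label{thm:det}
Assume $n\ge130$, $\Delta\ge2.5/n$, $\lambda>0$ and
\begin{align}\label{eqn:snr}
10^3\,\|\mZ\bw\|_\A^*\le\lambda\le10^{-3}c^\star_{\min}.
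\end{align}
Then~\eqref{eqn:primal} has a unique solution, and this solution has a unique decomposition
attaining its atomic norm. The decomposition has exactly $k$ atoms, which can be numbered so that
\begin{align}\label{eqn:errors}
\max_\ell|c^\star_\ell||\hat f_\ell-f_\ell^\star|\le0.045\,\lambda/n,
\qquad
\max_\ell|\hat c_\ell-c^\star_\ell|\le1.04\,\lambda .
\end{align}
\end{theorem}

We make two remarks. First, $c^\star_{\max}$ does not appear in Theorem~\ref{thm:det}. As a
result, the two conditions on $X^\star$ in Theorem~\ref{thm:main} can be relaxed to
$10^4\le X^\star\le10^{-3}/\gamma$, whatever the dynamic range. Second, $z_t=0$ for
$|t|\ge n-1$, so the objective in~\eqref{eqn:primal} is not strongly convex. We obtain
uniqueness from the dual certificate instead.

The link with nonlinear least squares found in~\cite{LiTang} follows from the same proof.

\begin{corollary}\label{cor:nonconvex}
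Under the assumptions of Theorem~\ref{thm:det}, the estimated parameters globally minimize
\begin{align}\label{eqn:G}
G(\bff,\bc)=\frac12\Big\|\by-\sum_\ell c_\ell\ba(f_\ell)\Big\|_\mZ^2+\lambda\sum_\ell|c_\ell| .
\end{align}
\end{corollary}

\section{Prior Art and Borrowed Ideas}\label{sec:prior}

Cand\`es and Fernandez-Granda~\cite{CFG} proved exact recovery from noiseless data by building
a dual polynomial from shifts of the kernel in~\eqref{eqn:weights} and of its derivative. The
practice of bounding such a polynomial separately near the support and far from it comes from
their paper; see also~\cite{OffGrid}. Bhaskar, Tang and Recht~\cite{AST} analyzed the unweighted
form of~\eqref{eqn:primal}, and Appendix~\ref{sec:noise} follows their grid argument for the
noise. The results of~\cite{Azais,FG,Minimax} show that the recovered mass concentrates near
the true frequencies, but they do not count the recovered atoms.

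Duval and Peyr\'e~\cite{DP} obtained the correct count for sufficiently small noise, using a
non-degenerate source condition and the implicit function theorem. Ferreira Da Costa and
Chi~\cite{DCC} verified that condition for a pair of close spikes. Poon, Keriven and
Peyr\'e~\cite{PKP} gave a quantitative theory for general kernels. In the Fourier case their
separation grows like $k^{1/4}/n$ and their noise condition involves the $\ell_2$ norm, so their
theorem does not contain Theorem~\ref{thm:main}. Entrywise Hessian estimates for the
unregularized nonconvex objective appear in~\cite{DCC2}. We know of no proof of
Theorem~\ref{thm:main} other than the original one.

The closest work is~\cite{LiTang} itself. We keep its plan, a continuous version of Wainwright's
primal-dual witness method~\cite{Wainwright}: find a stationary point of~\eqref{eqn:G} near the
truth, then show that its residual is a dual certificate. We also keep its idea of scaling the
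$\ell$th frequency error by $|c^\star_\ell|$. Finding a stationary point by minimizing under a
constraint that turns out to be inactive is a standard device; it is combined with the witness
method in~\cite{LohWainwright}, for example. Fitting one sinusoid to the residual of the others
is the basic step of algorithms such as RELAX~\cite{RELAX} and NOMP~\cite{NOMP}. Our contribution
is to show that these two devices reduce both halves of the witness argument to a single
interference estimate, Lemma~\ref{lem:interference}.

\section{Proof by a Box-Constrained Witness}\label{sec:proof}

We use the usual optimality criterion, called the Bounded Interpolation Property
in~\cite{LiTang}. Its proof is in Appendix~\ref{sec:bip}. Here $\sign(c)=c/|c|$.

\begin{proposition}\label{pro:bip}
Let $\hat\bx=\sum_{\ell=1}^k\hat c_\ell\ba(\hat f_\ell)$, where all $\hat c_\ell\ne0$ and the
Gram matrix $[\ba(\hat f_j)^H\mZ\ba(\hat f_\ell)]_{j,\ell}$ is nonsingular. Suppose that
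$Q(f)=\ba(f)^H\mZ(\by-\hat\bx)/\lambda$ satisfies
\begin{align*}
Q(\hat f_\ell)&=\sign(\hat c_\ell)\quad\text{for all }\ell &&\text{(Interpolation)},\\
|Q(f)|&<1\quad\text{for }f\notin\{\hat f_1,\ldots,\hat f_k\} &&\text{(Boundedness)}.
\end{align*}
Then $\hat\bx$ is the unique solution of~\eqref{eqn:primal}, and no other decomposition of
$\hat\bx$ attains its atomic norm. Moreover, $(\hat\bff,\hat\bc)$ minimizes~\eqref{eqn:G} over
all finite families of atoms.
\end{proposition}

\subsection{Proof Outline}

We minimize $G$ over a compact box on which the error bounds~\eqref{eqn:errors} hold by
definition. If all atoms but one are frozen, the remaining atom solves a one-sinusoid problem,
perturbed by the noise and by the fitting errors of the others. This perturbation is small
throughout the box (Lemma~\ref{lem:interference}). Consequently the coefficient is given by soft
thresholding and the frequency cannot lie on the boundary (Lemma~\ref{lem:interp}). Near that
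frequency, $Q$ is then a small perturbation of one copy of the kernel, which gives Boundedness
there. Elsewhere the triangle inequality is enough (Lemma~\ref{lem:bounded}).

\subsection{A Formal Proof: One Atom at a Time}

Assume the hypotheses of Theorem~\ref{thm:det}. Dividing the signal and the noise by $\lambda$,
we may take $\lambda=1$. We change the frequency variable to $\omega=\pi Mf$, which lives on a
circle of length $\pi M$, and regard $\ba$, $Q$ and $G$ as functions of the new variable. Then
\[
\ba(\omega)^H\mZ\ba(v)=K(\omega-v),\qquad
K(u)=\Big[\frac{\sin u}{M\sin(u/M)}\Big]^4 .
\]
The points $\omega_\ell^\star=\pi Mf_\ell^\star$ are at least $5\pi/4$ apart, and
$|c^\star_\ell|\ge10^3$.

Bernstein's inequality~\cite{Zygmund} states that a complex trigonometric polynomial $P$ of
period $1$ and degree at most $n$ satisfies $\|P'\|_\infty\le2\pi n\|P\|_\infty$. In the variable
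$\omega$ the factor $2\pi n$ becomes $4$. By~\eqref{eqn:snr}, the noise term
$W(\omega)=\ba(\omega)^H\mZ\bw$ therefore obeys
\begin{align}\label{eqn:W}
\|W^{(m)}\|_\infty\le4^m\cdot10^{-3},\qquad m=0,1,2.
\end{align}

The next lemma, proved in Appendix~\ref{sec:kernel}, contains all that we need about $K$. We
write $|u|$ for the distance from $u$ to $0$ on the circle.

\begin{lemma}[Kernel bounds]\label{lem:kernel}
Let $M\ge65$.
\begin{enumerate}
\item[(a)] $K(0)=1$, $K'(0)=0$ and $K''(0)\le-1.333$. Everywhere, $|K'|\le1.16$, $|K''|\le4/3$
and $|K'''|\le16/3$.
\item[(b)] $K(u)^2\le1-0.83u^2$ for $|u|\le3/4$. Also $K(u)\le0.69$ for $|u|\ge3/4$, and
$K(u)\le0.08$ for $|u|\ge1.96$.
\item[(c)] If closed arcs $I_\ell$ are at distance at least $\pi$ from one another and from a
point $\omega$, then
\[
\sum_\ell\max_{v\in I_\ell}|K^{(m)}(\omega-v)|\le\frac{C_m}{44}\quad(0\le m\le3),
\qquad(C_0,C_1,C_2,C_3)=(1,3,10,41).
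\]
\end{enumerate}
\end{lemma}

\subsubsection{Bounding the Interference}

Define the arcs $I_\ell=\{\omega:|c_\ell^\star||\omega-\omega_\ell^\star|\le0.07\}$ and the box
\[
\N=\big\{(\omega_\ell,c_\ell)_{\ell=1}^k:\ \omega_\ell\in I_\ell\ \text{ and }\
|c_\ell-c_\ell^\star|\le1.04\ \text{ for all }\ell\big\}.
\]
Each arc has radius at most $7\cdot10^{-5}$, so different arcs are more than $3.92$ apart.
Since $\N$ is compact, $G$ attains its minimum over $\N$ at some point
$(\hat\omega_\ell,\hat c_\ell)_{\ell=1}^k$. The associated dual polynomial is
\[
Q=W+\sum_{\ell=1}^kD_\ell,\qquad
D_\ell(\omega)=c_\ell^\star K(\omega-\omega_\ell^\star)-\hat c_\ell K(\omega-\hat\omega_\ell).
\]
Write $D_\ell(\omega)=(c^\star_\ell-\hat c_\ell)K(\omega-\hat\omega_\ell)
+c_\ell^\star[K(\omega-\omega_\ell^\star)-K(\omega-\hat\omega_\ell)]$. The mean value theorem gives
\begin{align}\label{eqn:D}
|D_\ell^{(m)}(\omega)|\le1.04\,|K^{(m)}(\omega-\hat\omega_\ell)|
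+0.07\max_{v\in I_\ell}|K^{(m+1)}(\omega-v)| .
\end{align}
The size of $c_\ell^\star$ has cancelled, which is why the dynamic range plays no role.

\begin{lemma}[Interference is small]\label{lem:interference}
Let $E=W+\sum_{\ell\in J}D_\ell$ for a set of indices $J$. If $\omega$ is at distance at least
$\pi$ from $I_\ell$ for every $\ell\in J$, then
\[
|E(\omega)|\le0.03,\qquad|E'(\omega)|\le0.091,\qquad|E''(\omega)|\le0.32 .
\]
\end{lemma}

\begin{proof}
By~\eqref{eqn:W}, \eqref{eqn:D} and Lemma~\ref{lem:kernel}(c),
$|E^{(m)}(\omega)|\le(1.04\,C_m+0.07\,C_{m+1})/44+4^m\cdot10^{-3}$. For $m=0,1,2$ the right side
is less than $0.0295$, $0.0909$ and $0.3176$, respectively.
\end{proof}

\subsubsection{Showing the Interpolation Property}

Fix an index $j$, and from now on let
\[
E=W+\sum_{\ell\ne j}D_\ell,\qquad
R(\omega)=c_j^\star K(\omega-\omega_j^\star)+E(\omega),\qquad
b=R(\hat\omega_j),\qquad\delta=\hat\omega_j-\omega_j^\star .
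\]
Since $3.92-3/4>\pi$, Lemma~\ref{lem:interference} applies to $E$ at every point within $3/4$ of
$\hat\omega_j$. The function $R$ is the correlation of $\ba(\omega)$ with the residual of the
other atoms:
\begin{align}\label{eqn:R}
R(\omega)=\ba(\omega)^H\mZ\Big(\by-\sum_{\ell\ne j}\hat c_\ell\ba(\hat\omega_\ell)\Big)
=Q(\omega)+\hat c_jK(\omega-\hat\omega_j).
\end{align}
By Lemma~\ref{lem:kernel}(a), $|K(\delta)-1|\le\frac23\delta^2$. As $|c_j^\star||\delta|\le0.07$
and $|\delta|\le7\cdot10^{-5}$, it follows that
\begin{align}\label{eqn:b}
|b-c_j^\star|\le\tfrac23|c_j^\star|\delta^2+0.03\le0.04 .
\end{align}
In particular $|b|>1$. Put $s=\sign(b)$.

\begin{lemma}[The constraints are inactive]\label{lem:interp}
We have $\hat c_j=b-s\ne0$, $Q(\hat\omega_j)=s=\sign(\hat c_j)$, and
$\re\big(\bar s\,Q'(\hat\omega_j)\big)=0$.
\end{lemma}

\begin{proof}
Freeze the other atoms. Up to an additive constant, $G$ as a function of the $j$th pair is
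\[
g(\omega,c)=\tfrac12|c|^2-\re\big(\bar c\,R(\omega)\big)+|c| .
\]

\emph{The coefficient.} The unique minimizer of $g(\hat\omega_j,\cdot)$ over $\mathbb C$ is the
soft-thresholded value $b-s$. By~\eqref{eqn:b} it lies within $1.04$ of $c_j^\star$, so it is
feasible and must equal $\hat c_j$. Thus $\sign(\hat c_j)=s$, and \eqref{eqn:R} gives
$Q(\hat\omega_j)=b-\hat c_j=s$.

\emph{The frequency.} Since $K'(0)=0$, we have
\begin{align}\label{eqn:slope}
Q'(\hat\omega_j)=R'(\hat\omega_j)=c_j^\star K'(\delta)+E'(\hat\omega_j),\qquad
\partial_\omega g(\hat\omega_j,\hat c_j)=-|\hat c_j|\re\big(\bar s\,Q'(\hat\omega_j)\big).
\end{align}
Suppose that $\hat\omega_j$ is an endpoint of $I_j$, so that $|c^\star_j||\delta|=0.07$.
By~\eqref{eqn:b}, $\re(\bar sc_j^\star)\ge|b|-0.04\ge0.999|c_j^\star|$. By
Lemma~\ref{lem:kernel}(a), $-K'(\delta)/\delta\ge1.333-\frac83|\delta|\ge1.33$. Hence
\[
\sign(\delta)\,\frac{\partial_\omega g(\hat\omega_j,\hat c_j)}{|\hat c_j|}
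\ge0.999\cdot1.33\cdot0.07-0.091>0 .
\]
Moving $\hat\omega_j$ toward $\omega_j^\star$ would then decrease $G$, a contradiction. So
$\hat\omega_j$ is interior to $I_j$, and $\partial_\omega g(\hat\omega_j,\hat c_j)=0$.
\end{proof}

\subsubsection{Showing the Boundedness Property}

\begin{lemma}[$Q$ is a dual certificate]\label{lem:bounded}
$|Q(\omega)|<1$ for every $\omega\notin\{\hat\omega_1,\ldots,\hat\omega_k\}$.
\end{lemma}

\begin{proof}
\emph{Near Region.} Let $\omega=\hat\omega_j+u$ with $0<|u|\le3/4$, and set
$\varphi(u)=Q(\hat\omega_j+u)-sK(u)$. By~\eqref{eqn:R} and $\hat c_j+s=b$,
\[
\varphi(u)=c_j^\star\big[K(u+\delta)-K(u)\big]+(c_j^\star-b)K(u)+E(\hat\omega_j+u).
\]
Lemma~\ref{lem:kernel}(a), \eqref{eqn:b} and Lemma~\ref{lem:interference} bound the second
derivatives of these three terms on $[-3/4,3/4]$:
\[
|\varphi''|\le0.07\cdot\tfrac{16}3+0.04\cdot\tfrac43+0.32<\tfrac34 .
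\]
By Lemma~\ref{lem:interp}, $\varphi(0)=0$ and $\varphi'(0)=Q'(\hat\omega_j)=i\beta s$ for a
\emph{real} number $\beta$. By~\eqref{eqn:slope}, $|\beta|\le0.07\cdot\frac43+0.091<0.2$.
Taylor's theorem and Lemma~\ref{lem:kernel}(b) now give
\[
|Q(\hat\omega_j+u)|\le|K(u)+i\beta u|+\tfrac38u^2
\le\sqrt{1-0.79u^2}+\tfrac38u^2\le1-0.02u^2<1 .
\]

\emph{Far Region.} Let $\omega$ be more than $3/4$ away from every $\hat\omega_\ell$. The arcs
$I_\ell$ are more than $3.92$ apart, so at most two of them come within distance $\pi$ of
$\omega$. If there are two, one of the corresponding points $\hat\omega_\ell$ is at least $1.96$
away from $\omega$. Bound these at most two terms $D_\ell(\omega)$ by~\eqref{eqn:D} and
Lemma~\ref{lem:kernel}(a,b). Bound the rest of $Q(\omega)$ by Lemma~\ref{lem:interference}.
This yields
\[
|Q(\omega)|\le1.04\,(0.69+0.08)+2\cdot0.07\cdot1.16+0.03=0.9932<1 .\qedhere
\]
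\end{proof}

\subsubsection{Proof of the Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:det} and Corollary~\ref{cor:nonconvex}]
The Gram matrix $[K(\hat\omega_j-\hat\omega_\ell)]_{j,\ell}$ has unit diagonal, and its
off-diagonal row sums are at most $1/44$ by Lemma~\ref{lem:kernel}(c). It is therefore
nonsingular. Lemmas~\ref{lem:interp} and~\ref{lem:bounded} supply the other hypotheses of
Proposition~\ref{pro:bip}, which gives every claim except~\eqref{eqn:errors}. In the original
units, membership in $\N$ says that $|\hat c_\ell-c_\ell^\star|\le1.04\lambda$ and
$|c_\ell^\star||\hat f_\ell-f_\ell^\star|\le0.07\lambda/(\pi M)\le0.045\lambda/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:noise} in Appendix~\ref{sec:noise}, $\|\mZ\bw\|_\A^*\le5\gamma_0$ with
probability at least $1-n^{-2}$. Since $B^\star\ge1$, the hypotheses give $X^\star\ge10^4$ and
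$X^\star\gamma\le10^{-3}$. Hence
\[
6460\,\gamma_0\le\lambda=0.646X^\star\gamma\,c^\star_{\min}\le10^{-3}c^\star_{\min},
\]
and~\eqref{eqn:snr} holds on that event. By Theorem~\ref{thm:det} the solution has exactly $k$
atoms, with
\[
|c_\ell^\star||\hat f_\ell-f_\ell^\star|\le0.03X^\star\gamma_0/n,\qquad
|\hat c_\ell-c_\ell^\star|\le0.68X^\star\gamma_0 .
\]
Both bounds are smaller than those claimed.
\end{proof}

\section{Conclusions}

The support recovery theorem of Li and Tang follows from one constrained minimization and one
estimate of the interference between atoms. The dual polynomial of the noisy problem can be
compared directly with a single shifted kernel, so no intermediate certificate is required. The
argument is deterministic apart from a bound on the dual norm of the noise, and it is uniform in
the number of frequencies and in the dynamic range. We have not tried to optimize the constants.

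\appendix

\section{Jackson Kernel: Proof of Lemma~\ref{lem:kernel}}\label{sec:kernel}

Put $\tau=\frac43(1-M^{-2})$, so that $1.333\le\tau\le4/3$. Euler's product for the sine gives
\begin{align}\label{eqn:product}
K(u)=\prod_{p\ge1,\ M\nmid p}\Big(1-\frac{u^2}{\pi^2p^2}\Big)^4,
\qquad\text{where}\quad\sum_{p\ge1,\ M\nmid p}\frac4{\pi^2p^2}=\frac\tau2 .
\end{align}
For $0<u\le\pi M/2$ let $h(u)=1/(M\sin(u/M))$, so that $K(u)=h(u)^4\sin^4u$. The function $h$ is
decreasing and at least $1/M$. From $\cot x\le1/x$ on $(0,\pi/2]$ we get
\begin{align}\label{eqn:h}
h(u)^2\le u^{-2}+M^{-2},\qquad\text{and hence}\quad h(u)\le0.32\ \text{ for }u\ge\pi .
\end{align}
As $K$ is even and periodic, it suffices to estimate it on $[0,\pi M/2]$.

\medskip\noindent\textbf{Part (a).}
By~\eqref{eqn:product}, $K(0)=1$, $K'(0)=0$ and $K''(0)=-\tau$. By~\eqref{eqn:weights},
$K(u)=\sum_tz_t\cos(\xi_tu)$ with $\xi_t=2t/M\in[-4,4]$, and so $\sum_tz_t\xi_t^2=\tau$. Since
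$z$ is a probability vector, $|K'|\le\sqrt\tau\le1.16$, $|K''|\le\tau$ and $|K'''|\le4\tau$.

\medskip\noindent\textbf{Part (b).}
For $|u|\le\pi$, applying $0\le1-x\le e^{-x}$ to each factor of~\eqref{eqn:product} gives
$K(u)\le e^{-\tau u^2/2}$. If $|u|\le3/4$, then
\[
K(u)^2\le e^{-\tau u^2}\le1-\tau u^2(1-\tau u^2/2)\le1-\tfrac58\tau u^2\le1-0.83u^2 .
\]
If $3/4\le|u|\le\pi$, then $K(u)\le e^{-0.374}<0.69$. If $1.96\le|u|\le\pi$, then
$K(u)\le e^{-2.56}<0.08$. If $|u|\ge\pi$, then $K(u)\le0.32^4<0.08$ by~\eqref{eqn:h}.

\medskip\noindent\textbf{Part (c).}
Since $\sin^4u=(3-4\cos2u+\cos4u)/8$, the first three derivatives of $\sin^4u$ are bounded by
$1.5$, $4$ and $12$. Next, $h'=-h^2\cos(u/M)$ gives
\[
(h^4)'=-4h^5\cos(u/M),\qquad(h^4)''=20h^6-16h^4/M^2,\qquad
(h^4)'''=(120h^5-64h^3/M^2)\,h' .
\]
Because $h\ge1/M$, these are bounded in modulus by $4h^5$, $20h^6$ and $120h^7$. For $u\ge\pi$,
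\eqref{eqn:h} bounds them further by $1.28h^4$, $2.05h^4$ and $3.94h^4$. The Leibniz rule then
yields
\begin{align*}
|K'|&\le(1.5+1.28)\,h^4\le3h^4,\\
|K''|&\le(4+2\cdot1.5\cdot1.28+2.05)\,h^4\le10h^4,\\
|K'''|&\le(12+3\cdot4\cdot1.28+3\cdot1.5\cdot2.05+3.94)\,h^4\le41h^4 .
\end{align*}
Thus the $\ell$th term of the sum in (c) is at most $C_mh(d_\ell)^4$, where $d_\ell$ is the
distance from $\omega$ to $I_\ell$. Choose in each arc a point nearest to $\omega$. On each of
the two half circles starting at $\omega$, the $p$th chosen point is at distance at least $p\pi$
and at most $\pi M/2$. Therefore, by~\eqref{eqn:h},
\[
\sum_\ell h(d_\ell)^4\le2\sum_{1\le p\le M/2}\Big(\frac1{\pi^2p^2}+\frac1{M^2}\Big)^2
\le\frac1{45}+\frac2{3M^2}+\frac1{M^3}\le\frac1{44}.
\]
This completes the proof.\hfill$\square$

\section{The Dual Atomic Norm of the Weighted Noise}\label{sec:noise}

\begin{lemma}\label{lem:noise}
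For the noise of Theorem~\ref{thm:main} and $n\ge130$, we have $\|\mZ\bw\|_\A^*\le5\gamma_0$
with probability at least $1-n^{-2}$.
\end{lemma}

\begin{proof}
Let $P(f)=\ba(f)^H\mZ\bw$. For fixed $f$ this is a centered Gaussian vector in the plane, and
by~\eqref{eqn:weights} its total variance is $\sigma^2\sum_tz_t^2\le2\sigma^2/n$. Passing to
principal axes, $|P(f)|^2\le(2\sigma^2/n)\max(\eta_1^2,\eta_2^2)$ for two standard normal
variables $\eta_1,\eta_2$. Since $\mathbb P(|\eta_i|>r)\le e^{-r^2/2}$, we get
$\mathbb P(|P(f)|>4\gamma_0)\le2n^{-4}$.

Take a grid of $16n$ equally spaced points in $\TT$. With probability at least
$1-32n^{-3}\ge1-n^{-2}$, we have $|P|\le4\gamma_0$ on the whole grid. Every $f$ is within
$1/(32n)$ of the grid, so Bernstein's inequality gives
$\|P\|_\infty\le4\gamma_0+\frac\pi{16}\|P\|_\infty$. As $\pi/16<1/5$, it follows that
$\|P\|_\infty\le5\gamma_0$.
\end{proof}

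\section{Proof of Proposition~\ref{pro:bip}}\label{sec:bip}

Consider any finite decomposition $\bx=\sum_ib_i\ba(f_i)$. Merging repeated frequencies and
dropping zero terms does not increase $G$, so assume that the $f_i$ are distinct and the $b_i$
nonzero. By the definition of $Q$ and the Interpolation property,
\[
\bx^H\mZ(\by-\hat\bx)=\lambda\sum_i\bar b_iQ(f_i),\qquad
\hat\bx^H\mZ(\by-\hat\bx)=\lambda\sum_\ell|\hat c_\ell| .
\]
Expanding $\|\by-\bx\|_\mZ^2$ around $\hat\bx$ therefore gives
\[
G(\bff,\bb)-G(\hat\bff,\hat\bc)
=\tfrac12\|\bx-\hat\bx\|_\mZ^2+\lambda\sum_i\Big(|b_i|-\re\big(\bar b_iQ(f_i)\big)\Big)\ge0 .
\]
If equality holds, Boundedness forces every $f_i$ to be one of the $\hat f_\ell$, and
$\|\bx-\hat\bx\|_\mZ=0$. The Gram matrix is nonsingular, so the two decompositions coincide.
Hence $(\hat\bff,\hat\bc)$ is the unique minimizer of $G$ among such decompositions, up to order.

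The unit ball of $\|\cdot\|_\A$ is the convex hull of the compact set
$\{e^{i\phi}\ba(f):\phi\in\mathbb R,\ f\in\TT\}$, so the atomic norm of every $\bx$ is attained by
a finite decomposition. The objective of~\eqref{eqn:primal} at $\bx$ is thus the minimum of $G$
over the decompositions of $\bx$, and all the claims follow.\hfill$\square$

\end{document}
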